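\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\begin{document}

\title{Nowhere-zero 3-flows and circular flows\\ in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph of valency at least four with a vertex-transitive group $\Ga$ of automorphisms that has a normal $2$-complement and a nilpotent derived subgroup. We prove that $G$ admits a nowhere-zero $3$-flow, under a condition on vertex stabilizers that is automatic when $\Ga$ is nilpotent or regular. In particular, Tutte's $3$-flow conjecture holds for Cayley graphs on all supersolvable groups. We also prove that a nilpotently vertex-transitive graph of valency at least $2t$ admits a circular $(2+2/t)$-flow if its order has no odd prime divisor at most $t$. Each result contains the theorem of Zhang and Zhou on nilpotently vertex-transitive graphs.
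\end{abstract}

\section{Introduction}
\label{sec:int}

Graphs and groups are finite throughout. Graphs have no loops but may have parallel edges. Fix an orientation of a graph $G$. For a function $\varphi$ from $E(G)$ to an abelian group, let $\partial\varphi(v)$ be the sum of $\varphi$ over the edges leaving $v$ minus its sum over the edges entering $v$. We call $\varphi$ a \emph{flow} if $\partial\varphi=0$. A real flow with $1\le|\varphi(e)|\le r-1$ for all $e$ is a \emph{circular $r$-flow}. If $r$ and all the values are integers, it is a \emph{nowhere-zero $r$-flow}. The existence of a nowhere-zero $3$-flow is equivalent to that of a circular $3$-flow, and to that of a $\Z_3$-flow without zeros.

Tutte's $3$-flow conjecture states that $4$-edge-connected graphs admit nowhere-zero $3$-flows. Thomassen \cite{Th} proved this conclusion for $8$-edge-connected graphs, and Lov\'asz et al.\ \cite{LTWZ} for $6$-edge-connected graphs. More generally, Jaeger \cite{J88} conjectured that $4p$-edge-connected graphs admit circular $(2+1/p)$-flows. This is false for $p\ge3$, and for $p\ge5$ even $(4p+1)$-edge-connectivity is not enough \cite{HLWZ}. Recently Jafari \cite{Jaf} and Naserasr \cite{Nas} showed that $(4p+2)$-edge-connectivity suffices. Jafari's bound in terms of fractional tree packings gives a circular $(2+2/t)$-flow in every $(2t+2)$-edge-connected graph.

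We regard an \emph{automorphism} of $G$ as a permutation of $V(G)$ preserving the number of edges between any two vertices. We call $G$ \emph{$\Ga$-vertex-transitive} if the group $\Ga$ acts by automorphisms, not necessarily faithfully, and is transitive on $V(G)$. If the action is regular, $G$ is a \emph{Cayley graph} on $\Ga$. If $\Ga$ can be chosen nilpotent, $G$ is \emph{nilpotently vertex-transitive}.

The edge-connectivity of a connected simple vertex-transitive graph equals its valency \cite{Mad}, so Tutte's conjecture predicts a nowhere-zero $3$-flow once the valency is at least four. This is known for Cayley graphs on abelian groups \cite{PSS} and nilpotent groups \cite{NS}. Zhang and Zhou \cite{ZZs} proved it for Cayley graphs on two families of supersolvable groups: those with a noncyclic Sylow $2$-subgroup, and those with a derived subgroup of square-free order. Further results cover groups of order $8p$ \cite{ZH}, solvable groups of twice square-free order \cite{AK1}, and graphs with a solvable arc-transitive group \cite{LZ}. Ahanjideh and Kov\'acs \cite{AK2} recently treated groups of order $p^2n$ with a cyclic Sylow $p$-subgroup or a cyclic subgroup of order $n$, where $p$ is an odd prime and $n$ is square-free and coprime to $p$.

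Our starting point is the theorem of Zhang and Zhou \cite{ZZn} that nilpotently vertex-transitive graphs of valency at least four admit nowhere-zero $3$-flows. Zhang and Tao \cite{ZT} extended it to direct products of a $2$-group and a group of odd order. Write $F(\Ga)$ for the Fitting subgroup of $\Ga$, and $\Ga_u$ for the stabilizer of a vertex $u$. Our first result is the following.

\begin{theorem}
\label{main}
Let $G$ be a $\Ga$-vertex-transitive graph of valency at least four, where $\Ga$ has a normal $2$-complement and a nilpotent derived subgroup. Suppose that no element of order four in $\Ga/F(\Ga)$ has its square in the image of $\Ga_u$. Then $G$ admits a nowhere-zero $3$-flow.
\end{theorem}

The theorem of \cite{ZZn} is the case $F(\Ga)=\Ga$. Every supersolvable group has a normal $2$-complement and a nilpotent derived subgroup, which leads to the next statement.

\begin{coro}
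\label{super}
A graph $G$ of valency at least four admits a nowhere-zero $3$-flow in each of the following cases:
\begin{itemize}
\item[\rm(a)] $G$ is a Cayley graph on a supersolvable group or, more generally, on a group with a normal $2$-complement and a nilpotent derived subgroup;
\item[\rm(b)] $G$ has a supersolvable vertex-transitive group $\Ga$ whose vertex stabilizers have odd order or lie in $F(\Ga)$;
\item[\rm(c)] $G$ has a supersolvable vertex-transitive group, and no prime congruent to $1$ modulo $4$ divides $|V(G)|$.
\end{itemize}
\end{coro}

Part (a) settles the supersolvable groups left open in \cite{ZZs}. It also contains the theorem of \cite{AK2}, whose groups are metabelian and have order not divisible by four. We deduce Theorem \ref{main} from Theorem \ref{general}, which needs no solvability assumption and also covers the direct products of \cite{ZT}.

Our second result keeps the nilpotent group and strengthens the conclusion. The theorem of \cite{ZZn} is the case $t=2$.

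\begin{theorem}
\label{circ}
Let $t$ be a positive integer. Let $G$ be a nilpotently vertex-transitive graph of valency at least $2t$ whose order has no odd prime divisor $q\le t$. Then $G$ admits a circular $(2+2/t)$-flow.
\end{theorem}

The essential valency is $2t+1$, one below the connectivity needed in \cite{Jaf}. A Sylow $2$-subgroup of a transitive group of degree $2^n$ is transitive. Hence \emph{Jaeger's conjecture holds, for every $p$, for all vertex-transitive graphs whose order is a power of two.}

Since parallel edges are allowed, no prime can be omitted from the hypothesis of Theorem \ref{circ}. Indeed, replace each edge of a $q$-cycle by $t$ parallel edges and take the Cartesian product with $K_2$. This Cayley graph on $\Z_{2q}$ has an odd cut of size $q$, so a circular $r$-flow requires $r\ge2+2/(q-1)$. Also, the circular flow number of $K_{2t+2}$ is $2+2/t$ \cite{St}, so the bound is attained whenever $t+1$ is a prime or a power of two.

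The normal $2$-complement cannot be omitted from Theorem \ref{main}, because there is a $5$-valent Cayley graph on $A_4$, with parallel edges, that has no nowhere-zero $3$-flow \cite{AK1}. We do not know whether the condition on $\Ga_u$ is needed. Nor do we settle Tutte's conjecture for all simple vertex-transitive graphs, even those with a solvable group.

Section \ref{sec:prep} treats ladders and flips, and Section \ref{sec:cover} treats normal quotients. Section \ref{sec:tech} contains the main constructions. Theorems \ref{main} and \ref{circ} are proved in Sections \ref{sec:pf} and \ref{sec:pf2}.

\section{Preparations}
\label{sec:prep}

Standard facts on graphs and groups can be found in \cite{BM} and \cite{Rob}. A \emph{parity subgraph} of $G$ is a spanning subgraph whose deletion leaves all valencies even. A graph with all valencies even has a nowhere-zero $2$-flow. So $G$ admits a nowhere-zero $3$-flow as soon as some parity subgraph does. A cubic bipartite graph has a $\Z_3$-flow without zeros: direct all edges from one side to the other and give them the value $1$.

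The \emph{circular ladder} $CL_n$ consists of two $n$-cycles and $n$ \emph{rungs} joining corresponding vertices. The \emph{M\"obius ladder} $M_n$ consists of a $2n$-cycle and $n$ \emph{rungs} joining opposite vertices. Cycles of length two are allowed here. These graphs are the \emph{closed ladders}. The nonbipartite ones are $CL_n$ with $n\ge3$ odd and $M_n$ with $n\ge2$ even, and they are simple. Their use in this subject goes back to \cite{NS}.

\begin{lem}
\label{ladder}
{\rm(a)} Let $U$ be a set of rungs of $CL_n$ with $|U|$ even. There is a $\Z_3$-flow of $CL_n$ that vanishes exactly on the rungs outside $U$.

{\rm(b)} Let $L$ be a nonbipartite closed ladder, and let $C$ be a $4$-cycle through two consecutive rungs $e_1,e_2$. There are $\Z_3$-flows $\varphi_1,\varphi_2$ of $L$ that agree outside $C$, such that $\varphi_i$ vanishes exactly on $e_i$.
\end{lem}

\begin{proof}
(a) Orient one $n$-cycle so that its sources and sinks are exactly its vertices incident with $U$. Orient the other $n$-cycle oppositely. Direct each rung in $U$ from its source to its sink, and give all these edges the value $1$.

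(b) The graph $L-e_1$ is a subdivision of a closed ladder of the same kind with one rung fewer, which is bipartite. This gives $\varphi_1$. Read in a suitable direction round $C$, starting with $e_2$, its values are $1,-1,0,-1$. Subtracting $1$ round $C$ turns them into $0,1,-1,1$ and gives $\varphi_2$.
\end{proof}

A \emph{flip} of $G$ is an automorphism $\tau$ of order two such that every vertex $v$ is joined to $\tau(v)$ by the same number $j\ge1$ of edges. We call these edges \emph{rungs} too. Let $H$ be obtained from $G$ by deleting the rungs. Then $\tau$ fixes no vertex and no pair of vertices adjacent in $H$, so it extends to an involution of $E(H)$ without fixed points. Its orbits on vertices and edges form a loopless graph $\bar H$, of which $H$ is a double cover.

\begin{lem}
\label{cubic}
A connected nonbipartite cubic graph with a flip is a closed ladder whose rungs are those of the flip.
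\end{lem}

\begin{proof}
If $j\ge2$, the underlying simple graph is an edge or a $4$-cycle, and hence is bipartite. So $j=1$ and $\bar H$ is a cycle, of length $n\ge2$ say. Then $H$ is either a pair of $n$-cycles interchanged by $\tau$, or a $2n$-cycle on which $\tau$ is the half-turn.
\end{proof}

The next lemma extends \cite[Theorem 3.3]{NS}, which concerns a central involution in the connection set of a Cayley graph. A vertex-transitive version, which assumes two invariant $2$-factors, appears in \cite{ZZn}.

\begin{lem}
\label{flip}
A regular graph of odd valency at least five with a flip admits a nowhere-zero $3$-flow.
\end{lem}

\begin{proof}
We orient $H$ so that $\tau(e)$ runs from $\tau(w)$ to $\tau(v)$ whenever $e$ runs from $v$ to $w$. There are two choices for each edge of $\bar H$. Give all edges of $H$ the value $1$, and let $b(v)$ be the outdegree minus the indegree of $v$. Then $b(\tau(v))=-b(v)$. It remains to give the rungs from $v$ to $\tau(v)$ nonzero values in $\Z_3$ with sum $-b(v)$. This is always possible if $j\ge2$. If $j=1$, we need $b(v)\not\equiv0\pmod3$ for all $v$.

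So let $j=1$. By Petersen's $2$-factor theorem, $\bar H$ has a $4$-factor. Passing to a parity subgraph, we may assume that $\bar H$ has valency four. In each component of $\bar H$ choose a spanning tree and root it at a leaf $\{r,\tau(r)\}$. Make the choices for the non-tree edges so that the three of them at $r$ leave $r$.

Now take the non-root vertices $\{v,\tau(v)\}$ in order of decreasing depth. The two choices for the edge to the parent give even values of $b(v)$ differing by $2$, so one of them gives $b(v)=\pm2$. Make that choice. At the end $b(r)\in\{2,4\}$, and so no value of $b$ is divisible by three.
\end{proof}

\section{Normal quotients and covers}
\label{sec:cover}

A \emph{covering} is a surjective graph homomorphism that maps the edges at each vertex bijectively to the edges at its image. Flows lift along coverings with the same values.

Let $G$ be $\Ga$-vertex-transitive and let $N$ be a normal subgroup of $\Ga$. The $N$-orbits have equal size, so the edges between two distinct orbits form a regular bipartite graph. Define $G_N$ to have the $N$-orbits as vertices, two of them being joined by as many edges as the valency of this bipartite graph. Then $G_N$ is $\Ga/N$-vertex-transitive. Let $R_N$ be obtained from $G$ by deleting the edges that lie inside $N$-orbits.

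\begin{lem}
\label{quot}
The graph $R_N$ covers $G_N$. If $|N|$ is odd, then $R_N$ is a parity subgraph of $G$.
\end{lem}

\begin{proof}
By K\"onig's theorem, each of the bipartite graphs above splits into perfect matchings. Map each matching to its own edge of $G_N$. If $|N|$ is odd, each orbit induces a regular graph of odd order, whose valency must be even.
\end{proof}

\begin{lem}
\label{two}
Let $G$ be $\Ga$-vertex-transitive, and let $A$ be an abelian normal subgroup of $\Ga$ with $G_A\cong K_2$. Suppose that $\alpha\in\Ga$ centralizes or inverts $A$, and interchanges two adjacent vertices $u,w$ in different $A$-orbits. Then $G$ has a flip interchanging the two $A$-orbits.
\end{lem}

\begin{proof}
The edges between the two orbits form a perfect matching, which joins $x(u)$ to $x(w)$ for $x\in A$. Let $\tau$ interchange the ends of every edge of this matching. Writing $\mu$ for edge multiplicity, we have
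\[
\mu(u,x(u))=\mu(w,\alpha x\alpha^{-1}(w))=\mu(w,x^{\pm1}(w))=\mu(w,x(w))
\]
for all $x\in A$. Since $\tau$ commutes with $A$, it follows that $\tau$ is an automorphism.
\end{proof}

\section{Technical lemmas}
\label{sec:tech}

\subsection{Covers of closed ladders}

The following lemma deals with the situation in which a normal quotient is cubic and has no nowhere-zero $3$-flow. The last step of its proof adds ladder flows that meet the existing support in at most one edge. That device is taken from \cite[Lemma 2.9]{AK1}; see also \cite{NS,ZZs}.

\begin{lem}
\label{patch}
Let $G$ be a graph with all valencies odd. Let $N$ be an elementary abelian $p$-group of automorphisms of $G$, with $p$ odd, that is semiregular on $V(G)$. Let $R$ be an $N$-invariant cubic spanning subgraph of $G$, and let $\pi:R\to L$ be a covering of a nonbipartite closed ladder that is constant on each $N$-orbit of vertices. Suppose that for each rung $e$ of $L$ there is $a_e\in N\setminus\{1\}$ such that $v$ is adjacent to $a_e(v)$ in $G$ whenever $\pi(v)$ is an end of $e$. Then $G$ admits a nowhere-zero $3$-flow.
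\end{lem}

\begin{proof}
For each $v$ and $e$ as in the statement, take one edge joining $v$ and $a_e(v)$. These edges form a $2$-factor $D$ consisting of $p$-cycles. They lie inside fibres of $\pi$, so none of them is in $R$. It suffices to treat the parity subgraph $R\cup D$.

If $vw$ is an edge of $R$ over a rung $e$, then its $p$ images under $\langle a_e\rangle$, together with the cycles of $D$ through $v$ and $w$, form a copy of $CL_p$. Call it a \emph{prism over $e$}. The prisms partition the vertex set. We first construct a $\Z_3$-flow $\varphi$ of $R\cup D$ with the following properties:
\begin{itemize}
\item[(P1)] $\varphi$ is nonzero on every edge outside the prisms;
\item[(P2)] $\varphi$ is nonzero on at least one rung of each prism;
\item[(P3)] in each prism, $\varphi$ is nonzero on at most one edge of $D$, and if there is such an edge, then $\varphi$ vanishes on an even number of rungs of that prism.
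\end{itemize}

Take $C,e_1,e_2,\varphi_1,\varphi_2$ from Lemma \ref{ladder}(b), and write $a_i=a_{e_i}$. Lift both flows to $R$, keeping their names. Start with $\varphi=\varphi_1$ on $R$ and $\varphi=0$ on $D$. The preimage of $C$ is a disjoint union of cycles, which we direct so that $\varphi_2-\varphi_1=1$ along them. To \emph{switch} one of their edges is to replace its value under $\varphi_1$ by its value under $\varphi_2$. Switching preserves (P1). An edge over $e_1$ is nonzero exactly when it is switched, and an edge over $e_2$ exactly when it is not.

Since $L$ is simple, so is $R$, and $N$ permutes these directed cycles. We treat each $N$-orbit of cycles separately. Let $Y$ be a cycle in the orbit, and let $B$ be its stabilizer in $N$. Then $B$ acts semiregularly on $Y$ by rotations, so $|B|$ is $1$ or $p$.

A group is never the union of two proper subgroups. Applying this to $\mathrm{Hom}(N,\Z_p)$, we find a homomorphism $\chi:N\to\Z_p$ with $\chi(a_1)\ne0$ and $\chi(a_2)\ne0$. If $a_1,a_2\notin B$, we apply it to $\mathrm{Hom}(N/B,\Z_p)$ instead, so that also $\chi(B)=0$. Put $N_0=\ker\chi$.

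\smallskip
\textsf{Case 1.} $a_1,a_2\notin B$.
\smallskip

Switch all edges of the cycles $x(Y)$ with $x\in N_0$. The result is a flow. Put $h=1$.

\smallskip
\textsf{Case 2.} $B=\langle a_i\rangle$ for some $i\in\{1,2\}$.
\smallskip

Fix such an $i$. Now $N=B\times N_0$, so the cycles $x(Y)$ with $x\in N_0$ are distinct and make up the whole orbit. Let $Y$ have length $ps$, so that $B$ consists of the rotations by multiples of $s$. Choose a vertex $v$ of $Y$ over an end of $e_i$. The vertices $v$ and $a_i(v)$ divide $Y$ into two directed paths whose lengths are positive multiples of $s$. As $p$ is odd, we can choose one of them, $Y'$, of length $hs$, with $h$ odd if $i=1$ and $h$ even if $i=2$. The path $Y'$ contains exactly $h$ edges from each $B$-orbit on $E(Y)$.

For every $x\in N_0$, switch the edges of $x(Y')$, and send one unit from the last vertex of $x(Y')$ to its first vertex along the edge of $D$ joining them. The result is again a flow.

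\smallskip
In both cases $1\le h\le p-1$, and for every edge $f$ of $Y$ the set
\[
\{x\in N: x(f)\text{ is switched}\}
\]
is a union of exactly $h$ cosets of $N_0$. Each coset of $\langle a_1\rangle$ or $\langle a_2\rangle$ meets each coset of $N_0$ exactly once. A prism with one rung on this orbit of cycles has all its rungs on it. Hence exactly $h$ of its $p$ rungs are switched. This gives (P2) for the prisms over $e_1$ and $e_2$. In the other prisms all rungs are nonzero.

Edges of $D$ are used only in Case 2, in the prisms over $e_i$ through the vertices $x(v)$ with $x\in N_0$. These prisms have their rungs on the orbit of $Y$, so no other orbit affects them. They are distinct, since the vertices $x(v)$ lie over the same end of $e_i$ and in distinct $\langle a_i\rangle$-orbits. Each has $p-h$ zero rungs if $i=1$, and $h$ zero rungs if $i=2$. This number is even, and (P3) follows.

Finally, consider any prism. Let $U$ be the set of its rungs on which $\varphi$ vanishes. If their number is odd, add one further rung to $U$, which is possible by (P2). Let $\psi$ be the flow of the prism given by Lemma \ref{ladder}(a). It is nonzero wherever $\varphi$ vanishes on the prism. By (P3), there is at most one edge on which both $\varphi$ and $\psi$ are nonzero. So one of $\varphi+\psi$ and $\varphi-\psi$ has no zero on the prism. Doing this in every prism and using (P1), we obtain a $\Z_3$-flow of $R\cup D$ without zeros.
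\end{proof}

\subsection{Real flows}

The lemmas in this subsection are needed only for Theorem \ref{circ}. The first is a case of Jaeger's theorem on balanced valuations \cite{J76}.

\begin{lem}
\label{bal}
Let $G$ have all valencies odd, and let $T>1$. If there is $f:E(G)\to[-1,1]$ with $|\partial f(v)|=T$ for all $v$, then $G$ admits a circular $(2+2/(T-1))$-flow.
\end{lem}

\begin{proof}
The function $(1+f/T)/2$ takes values in $[0,1]$ and has an integral boundary. By total unimodularity, some $\{0,1\}$-valued function has the same boundary. Hence there is $g:E(G)\to\{\pm1\}$ with $\partial g=\partial f/T$. Then $(Tg-f)/(T-1)$ is the required flow.
\end{proof}

For the incidence vectors of a graph, the next lemma is a form of Jafari's tree-packing bound \cite{Jaf}. We need it for other vectors, so we include a proof, without claiming novelty for the method. The weights in the proof are the maximum-entropy weights used for spanning trees in \cite{AGMOS}.

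\begin{lem}
\label{round}
Let $(y_e)_{e\in E}$ be a finite family of nonzero integer vectors with real span $W$, and let $c>0$. Suppose that the constant vector $1/c\in\R^E$ is a convex combination of the incidence vectors of bases of this family. Then for every $b_0\in W$ there is $f\in[-1,1]^E$ with
\[
\sum_{e\in E}f_ey_e\in b_0+2c\sum_{e\in E}\Z y_e .
\]
\end{lem}

\begin{proof}
For $x\in\R^E$, let $Q_x=\sum_e\exp(x_e)\,y_ey_e^{\mathsf T}$, regarded as a positive definite operator on $W$. Put $\Phi(x)=\log\det Q_x-\frac1c\sum_ex_e$. By the Cauchy--Binet formula,
\[
\det Q_x=\sum_{B}d_B\exp\Big(\sum_{e\in B}x_e\Big),
\]
where $B$ runs over the bases and the $d_B$ are positive constants. By hypothesis, some $B$ satisfies $\sum_{e\in B}x_e\ge\frac1c\sum_ex_e$. So $\Phi$ is bounded below. Its gradient therefore takes arbitrarily small values, as one sees by minimizing $\Phi(x)+\eta\|x\|^2$ and letting $\eta\to0$. The partial derivatives of $\Phi$ are $\exp(x_e)\langle y_e,Q_x^{-1}y_e\rangle-1/c$. Thus, given $\varepsilon>0$, we can fix $x$ so that $Q=Q_x$ satisfies
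\[
\exp(x_e)\langle y_e,Q^{-1}y_e\rangle\le(1+\varepsilon)/c\quad\text{for all }e\in E.
\]

Choose $b$ in the lattice coset $b_0+2c\sum_e\Z y_e$ with $\langle b,Q^{-1}b\rangle$ minimum. Comparing $b$ with $b\pm2cy_e$ gives $|\langle y_e,Q^{-1}b\rangle|\le c\langle y_e,Q^{-1}y_e\rangle$. Put $f_e=\exp(x_e)\langle y_e,Q^{-1}b\rangle$. Then $|f_e|\le1+\varepsilon$ and $\sum_ef_ey_e=QQ^{-1}b=b$. The coset is closed, so a limit point of these vectors $f$ as $\varepsilon\to0$ is as required.
\end{proof}

\begin{lem}
\label{realflip}
Let $T\ge2$ be an integer. Let $G$ be a $\Ga$-vertex-transitive graph of odd valency at least $2T-1$, with a flip $\tau$ that commutes with $\Ga$. If every odd prime divisor of $|V(G)|$ is at least $T$, then $G$ admits a circular $(2+2/(T-1))$-flow.
\end{lem}

\begin{proof}
We verify the hypothesis of Lemma \ref{bal}. Let $V=V(G)$, and let $j,H,\bar H$ be as in Section \ref{sec:prep}. If $j\ge T$, the rungs alone suffice, so assume $j<T$. The valency $d$ of $H$ satisfies $d\ge2T-1-j>0$.

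Call $b\in\R^V$ \emph{antisymmetric} if $b(\tau(v))=-b(v)$ for all $v$. It is enough to find $f:E(H)\to[-1,1]$ such that $b=\partial f$ is antisymmetric and
\begin{equation}
\label{window}
T-j\le|b(v)|\le T+j\quad\text{for all }v\in V,
\end{equation}
because the $j$ rungs at $v$ can then adjust $b(v)$ and $b(\tau(v))$ to $\pm T$.

For an edge $e$ of $\bar H$, represented by an edge $vw$ of $H$, put
\[
y_e=\mathbf 1_v-\mathbf 1_w-\mathbf 1_{\tau(v)}+\mathbf 1_{\tau(w)} .
\]
This nonzero antisymmetric vector is the boundary of a function with values $\pm1$ on the two edges over $e$. Let $\rho$ be the rank function of the family $(y_e)$, and let $c$ be the maximum of $|X|/\rho(X)$ over nonempty $X\subseteq E(\bar H)$. There are $d|V|/4$ vectors and their rank is at most $|V|/2$, so $c\ge d/2$.

The function $c\rho(X)-|X|$ is nonnegative and submodular, so the sets on which it vanishes are closed under unions. Let $E_0$ be the largest such set. It is $\Ga$-invariant, since $\Ga$ preserves the family $(y_e)$ up to signs. By Edmonds' description of the base polytope of a matroid \cite{Ed}, the relations $|X|/c\le\rho(X)$ and $|E_0|/c=\rho(E_0)$ show that Lemma \ref{round} applies to $(y_e)_{e\in E_0}$.

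Let $H_0$ be the spanning subgraph of $H$ formed by the edges over $E_0$. It is $\Ga$-vertex-transitive, say of valency $d_0\le d$ and with components of order $m\ge2$. Summing along paths shows that the span $W$ of $(y_e)_{e\in E_0}$ consists of the antisymmetric vectors with sum zero on every component of $H_0$.

\smallskip
\textsf{Case 1.} $m$ is even.
\smallskip

There is $\sigma\in W$ with all entries $\pm1$. Indeed, any antisymmetric choice works on a component fixed by $\tau$, and on a pair of interchanged components we use equally many signs of each kind in each. Lemma \ref{round} with $b_0=c\sigma$ gives $f$ such that every $b(v)=\partial f(v)$ is an odd multiple of $c$. As $|b(v)|\le d\le2c$, we have $|b(v)|=c\ge d/2\ge T-j$. Multiplying $f$ by $(T-j)/c$ gives \eqref{window}.

\smallskip
\textsf{Case 2.} $m$ is odd.
\smallskip

Now $d_0$ is even, and $m\ge T$ because $m$ divides $|V|$. Also $\tau$ fixes no component, so $\dim W=|V|(m-1)/(2m)$ and $c=d_0m/(2(m-1))$. From $c\ge d/2$ we get
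\[
d_0\ge d(1-1/m)\ge(2T-1-j)(1-1/T)>2T-3-j .
\]
So $d_0\ge2T-2-j\ge2(T-j)-1$. Since $d_0$ is even, $d_0\ge2(T-j)$.

Choose an antisymmetric $\sigma\in\{\pm1\}^V$ with sum $\pm1$ on each component. Let $\bar\sigma(v)=\pm1/m$ be its mean on the component of $v$. Apply Lemma \ref{round} with $b_0=c(\sigma-\bar\sigma)\in W$. Each resulting $b(v)$ differs by $c/m$ from an odd multiple of $c$, and $|b(v)|\le d_0<2c$. Hence $|b(v)|$ is $c(m-1)/m$ or $c(m+1)/m$. The smaller value equals $d_0/2\ge T-j$. Scale $f$ down so that this value becomes $T-j$. The larger value then becomes
\[
T-j+\frac{2(T-j)}{m-1}\le T-j+2\le T+j ,
\]
and \eqref{window} holds.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:pf}

We prove a more general statement, whose hypotheses suit induction.

\begin{theorem}
\label{general}
Let $G$ be a $\Ga$-vertex-transitive graph of valency at least four. Suppose that $\Ga$ has a nilpotent normal subgroup $\La$ and an element $\alpha$ such that
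\begin{itemize}
\item[\rm(i)] every element of odd order in $\Ga$ centralizes the Sylow $2$-subgroup of $\La$;
\item[\rm(ii)] $\alpha^2\in\La$, and $\alpha\La$ is central in $\Ga/\La$;
\item[\rm(iii)] $\alpha$ interchanges two adjacent vertices $u,w$ such that the orbit $\Ga_u(w)$ has odd size.
\end{itemize}
Then $G$ admits a nowhere-zero $3$-flow.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$, and may assume that the valency is odd. The hypotheses pass to the component containing $u$, with its setwise stabilizer $\Ga_0$ and the subgroup $\La\cap\Ga_0$. They also pass to the permutation group induced by $\Ga$. So assume that $G$ is connected and that $\Ga$ is faithful. Replacing $\alpha$ by an odd power, we may assume that it is a $2$-element.

Let $N$ be a normal subgroup of $\Ga$ with $N(u)\ne N(w)$. Then (i)--(iii) hold for the action of $\Ga$ on $G_N$. Indeed, the stabilizer of $N(u)$ is $\Ga_uN$, and the size of the orbit of $N(w)$ under this group divides $|\Ga_u(w)|$.

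Suppose first that $|\La|$ is even. The Sylow $2$-subgroup of $\La$ is normal in $\Ga$, so it contains an involution $\lambda$ in the centre of a Sylow $2$-subgroup of $\Ga$. By (i), $\lambda$ is central in $\Ga$, and so it fixes no vertex. If some vertex is adjacent to its image under $\lambda$, then $\lambda$ is a flip and Lemma \ref{flip} applies. Otherwise $G$ covers the smaller graph $G_{\langle\lambda\rangle}$, and induction applies.

From now on $|\La|$ is odd, so $\alpha^2=1$. By (iii), the images of $\{u,w\}$ under $\Ga$ form a simple graph of odd valency $|\Ga_u(w)|$. Its edges cannot all lie inside $\La$-orbits, since these have odd size. Hence
\begin{equation}
\label{sep}
\La(u)\ne\La(w).
\end{equation}
By (ii) and transitivity, $\alpha$ therefore induces a flip of $G_\La$. In view of Lemma \ref{flip}, we may assume that $\La\ne1$.

Let $A$ be a chief factor of $\Ga$ lying within $\La$. It is elementary abelian of odd order, and it is centralized by the nilpotent normal subgroup $\La$. By (ii), the two eigenspaces of $\alpha$ on $A$ are $\Ga$-invariant. Therefore
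\begin{equation}
\label{scalar}
\alpha\text{ centralizes or inverts every such chief factor }A.
\end{equation}
Let $N\le\La$ be a minimal normal subgroup of $\Ga$. By Lemma \ref{quot}, $R=R_N$ is a parity subgraph of $G$, and the connected graph $G_N$ has odd valency $\ell$.

\smallskip
\textsf{Case 1.} $\ell\ge5$.
\smallskip

By \eqref{sep} and induction, $G_N$ admits a nowhere-zero $3$-flow. Hence so do $R$ and $G$.

\smallskip
\textsf{Case 2.} $\ell=1$.
\smallskip

Here $G_N\cong K_2$. By \eqref{sep}, \eqref{scalar} and Lemma \ref{two}, $G$ has a flip, and Lemma \ref{flip} applies.

\smallskip
\textsf{Case 3.} $\ell=3$.
\smallskip

We may assume that the cubic graph $R$ is not bipartite. Choose a normal subgroup $K$ of $\Ga$ that is maximal subject to $N\le K\le\La$ and $G_K$ being cubic. Then $R=R_K$ covers $L=G_K$, so $L$ is connected and not bipartite.

We claim that $L$ has a flip which maps each $K$-orbit $K(v)$ to a $K$-orbit contained in $\La(\alpha(v))$. If $K=\La$, then $\alpha$ induces such a flip. Otherwise, choose a chief factor $K_1/K$ of $\Ga$ with $K_1\le\La$. The valency of $G_{K_1}$ is odd, and it is less than three by the choice of $K$. So $G_{K_1}\cong K_2$. By \eqref{sep}, the two $K_1$-orbits are $\La(u)$ and $\La(w)$, and $\alpha$ interchanges them. The claim now follows from \eqref{scalar} and Lemma \ref{two}, applied to $L$, the group $\Ga/K$ and its subgroup $K_1/K$.

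By Lemma \ref{cubic}, $L$ is a nonbipartite closed ladder whose rungs are those of this flip. In particular, $L$ is simple. So the three neighbours in $R$ of a vertex $v$ lie in distinct $N$-orbits, and any $x\in N$ fixing $v$ fixes each of them. The other neighbours of $v$ in $G$ lie in $N(v)$, and $x$ fixes them because $N$ is abelian. As $G$ is connected, $x=1$. Thus $N$ is semiregular.

For a vertex $v$, put
\[
S(v)=\{x\in N: x(v)\text{ is adjacent to }v\text{ in }G\}.
\]
This set is closed under inversion and does not contain $1$. It is nonempty because the valency of $G$ exceeds three. Moreover, $S(\gamma(v))=\gamma S(v)\gamma^{-1}$ for $\gamma\in\Ga$. Since $\La$ centralizes $N$, it follows from \eqref{scalar} that $S$ is constant on $\La(v)\cup\La(\alpha(v))$. By the claim, $S$ is therefore constant on the vertices lying over the two ends of any rung $e$ of $L$. Choose $a_e$ in this common set. Lemma \ref{patch} now gives a nowhere-zero $3$-flow of $G$.
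\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the valency is odd. Each orbit of $\Ga$ on unordered pairs of adjacent vertices forms a regular simple graph, and at least one of these graphs has odd valency. Let $\{u,w\}$ be an edge of it. If no element of $\Ga$ interchanged $u$ and $w$, the orbit of $(u,w)$ would orient this graph with all indegrees and outdegrees equal, which is impossible. So some $\alpha\in\Ga$ interchanges $u$ and $w$, and the odd valency of this graph equals $|\Ga_u(w)|$. This is (iii). Taking an odd power, we may assume that $\alpha$ is a $2$-element.

Put $\La=F(\Ga)$. The normal $2$-complement of $\Ga$ contains all elements of odd order and centralizes every normal $2$-subgroup. So (i) holds. The group $\Ga/\La$ is abelian because the derived subgroup of $\Ga$ is nilpotent. If $\alpha\La$ had order at least four, then some power of it would have order four. The square of that power would lie in the image of $\langle\alpha^2\rangle\le\Ga_u$, contrary to the hypothesis. Hence (ii) holds, and Theorem \ref{general} applies.
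\end{proof}

\begin{proof}[Proof of Corollary \ref{super}]
A supersolvable group has a normal $2$-complement and a nilpotent derived subgroup \cite[Section 5.4]{Rob}. In (a) and (b), the image of $\Ga_u$ in $\Ga/F(\Ga)$ has odd order, so Theorem \ref{main} applies.

In (c), take a Hall subgroup for the set of primes dividing $|V(G)|$. Its index is coprime to that of a vertex stabilizer, so it is transitive. Call it $\Ga$. Its chief factors have prime orders $p\not\equiv1\pmod4$, and $F(\Ga)$ is the intersection of their centralizers. So $\Ga/F(\Ga)$ embeds in a direct product of cyclic groups of orders $p-1$, and it has no element of order four. Again Theorem \ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{circ}}
\label{sec:pf2}

We use induction on $|V(G)|$. If the valency is even, then $G$ has a nowhere-zero $2$-flow. So assume that the valency is odd. It is then at least $2t+1$, and $|V(G)|$ is even.

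Let $\Ga$ be a nilpotent transitive group of automorphisms, acting faithfully. Its order is even, so it has a central involution $\lambda$, and $\lambda$ fixes no vertex. If some vertex is adjacent to its image under $\lambda$, then $\lambda$ is a flip, and Lemma \ref{realflip} with $T=t+1$ gives the required flow. Otherwise $G$ covers $G_{\langle\lambda\rangle}$. This graph is nilpotently vertex-transitive, has the same valency as $G$, and has order $|V(G)|/2$. By induction it admits a circular $(2+2/t)$-flow, and this flow lifts to $G$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{AK1} M. Ahanjideh and I. Kov\'acs, Nowhere-zero $3$-flows in Cayley graphs on solvable groups of twice square-free order, arXiv:2603.24175.

\bibitem{AK2} M. Ahanjideh and I. Kov\'acs, On nowhere-zero $3$-flows in Cayley graphs on groups of order $p^2n$, arXiv:2610.42099.

\bibitem{AGMOS} A. Asadpour, M. X. Goemans, A. M\k{a}dry, S. Oveis Gharan and A. Saberi, An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem, Oper. Res. 65 (2017).

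\bibitem{BM} J. A. Bondy and U. S. R. Murty, Graph Theory, Springer, 2008.

\bibitem{Ed} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in: Combinatorial Structures and Their Applications, Gordon and Breach, 1970.

\bibitem{HLWZ} M. Han, J. Li, Y. Wu and C.-Q. Zhang, Counterexamples to Jaeger's circular flow conjecture, J. Combin. Theory Ser. B 131 (2018).

\bibitem{J76} F. Jaeger, Balanced valuations and flows in multigraphs, Proc. Amer. Math. Soc. 55 (1976).

\bibitem{J88} F. Jaeger, Nowhere-zero flow problems, in: Selected Topics in Graph Theory 3, Academic Press, 1988.

\bibitem{Jaf} A. Jafari, The modular Nash--Williams theorem, arXiv:2610.07034.

\bibitem{LZ} X. Li and S. Zhou, Nowhere-zero $3$-flows in graphs admitting solvable arc-transitive groups of automorphisms, arXiv:1310.5317.

\bibitem{LTWZ} L. M. Lov\'asz, C. Thomassen, Y. Wu and C.-Q. Zhang, Nowhere-zero $3$-flows and modulo $k$-orientations, J. Combin. Theory Ser. B 103 (2013).

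\bibitem{Mad} W. Mader, Minimale $n$-fach kantenzusammenh\"angende Graphen, Math. Ann. 191 (1971).

\bibitem{NS} M. N\'an\'asiov\'a and M. \v Skoviera, Nowhere-zero $3$-flows in Cayley graphs and Sylow $2$-subgroups, J. Algebraic Combin. 30 (2009).

\bibitem{Nas} R. Naserasr, Jaeger conjecture and Jaeger--Zhang conjecture, arXiv:2611.08862.

\bibitem{PSS} P. Poto\v cnik, M. \v Skoviera and R. \v Skrekovski, Nowhere-zero $3$-flows in abelian Cayley graphs, Discrete Math. 297 (2005).

\bibitem{Rob} D. J. S. Robinson, A Course in the Theory of Groups, 2nd ed., Springer, 1996.

\bibitem{St} E. Steffen, Circular flow numbers of regular multigraphs, J. Graph Theory 36 (2001).

\bibitem{Th} C. Thomassen, The weak $3$-flow conjecture and the weak circular flow conjecture, J. Combin. Theory Ser. B 102 (2012).

\bibitem{ZT} J. Zhang and Y. Tao, Nowhere-zero $3$-flows in two families of vertex-transitive graphs, Bull. Aust. Math. Soc., published online 2022.

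\bibitem{ZH} J. Zhang and H. Zhou, Nowhere-zero $3$-flows in Cayley graphs of order $8p$, Bull. Aust. Math. Soc., published online 2023.

\bibitem{ZZs} J. Zhang and S. Zhou, Nowhere-zero $3$-flows in Cayley graphs on supersolvable groups, arXiv:2203.02971.

\bibitem{ZZn} J. Zhang and S. Zhou, Nowhere-zero $3$-flows in nilpotently vertex-transitive graphs, arXiv:2203.13575.

\end{thebibliography}
}

\end{document}
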